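# Six-dimensional Delaunay polytopes without the hypermetric cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove by hand that the six-dimensional lattice Delaunay polytopes are exactly the polytopes obtained from four explicit ones by repeatedly keeping two adjacent lattice layers. The main step is a short proof that the Schläfli polytope is the only perfect one. We also prove that all these polytopes are basic, and we count their affine types in ranks 1–6, 20 and 21. The counts in ranks 7–19 are reduced to an elementary finite procedure, which is not carried out here.

## 1. Introduction

A *lattice* L is a translate of a full-rank discrete subgroup Λ of ℝⁿ. A *quadratic* is a real polynomial of degree at most two. It is *definite* if its quadratic part is positive definite. "Spanning" means affinely spanning.

A spanning set V ⊂ L is a *Delaunay set* if it is the zero set in L of a definite quadratic f that is nonnegative on L. These sets are the vertex sets of Delaunay polytopes. Let I(V) be the space of quadratics vanishing on V. The *rank* of V is dim I(V), and V is *perfect* if its rank is one. A *type* is a class under affine equivalence.

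Write ⟨V⟩ for the lattice of integer affine combinations of V. A Delaunay set V is also Delaunay in ⟨V⟩. It is *maximal* if it lies in no larger Delaunay set of ⟨V⟩. It is *basic* if n+1 of its points generate ⟨V⟩.

### Known results

Dutour [Du] classified the six-dimensional types. His numbers for ranks 1, …, 21 are

> 1, 1, 2, 4, 8, 21, 52, 108, 218, 417, 686, 984, 1145, 1092, 814, 500, 233, 95, 30, 9, 1.

These add up to **6421**. The total 6241 stated in [Du] is inconsistent with this table and is presumably a transposition of digits.

The proof in [Du] is a computer traversal of the faces of the hypermetric cone HYP₇. It rests on four earlier results:

- the Ryshkov–Baranovskii analysis of Delaunay simplices [RB];
- Baranovskii's list of the 3773 facets of HYP₇ [Ba];
- Grishukhin's determination of the facets of the cut cone CUT₇ [Gr];
- the Deza–Dutour computation of the 37170 extreme rays of HYP₇ [DD].

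The four maximal polytopes are read off from the output.

Erdahl [Er] showed that there are no perfect Delaunay sets in dimensions 2–5. Uniqueness in dimension six was proved by computer in [DD]. The later approach of [DS] is also computational, and recent work such as [WXY] quotes these classifications. I know of no earlier proof by hand in dimension six.

### Results

Let S be the vertex set of the Schläfli polytope, that is, the 27 shortest vectors of a nonzero coset of E₆ in E₆\*. For k = 0, 5, 6 put

$$H_k=\{x\in\{0,1\}^6 : x_1+\dots+x_k \text{ is even}\}.$$

These are the cube, the prism over the half 5-cube, and the half 6-cube.

A *slice* of a finite set V is a subset {x ∈ V : ℓ(x) ∈ {0,1}}, where ℓ is an affine function with integer values on V.

**Theorem 1.** Up to affine equivalence, the six-dimensional Delaunay sets are exactly the spanning sets obtained from S, H₀, H₅, H₆ by repeated slicing. These four sets are exactly the maximal ones.

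**Theorem 2.** If V ⊂ L is a perfect Delaunay set of dimension 2 ≤ n ≤ 6, then n = 6, and an affine map carries V to S and L to the coset containing S.

**Theorem 3.** Every six-dimensional Delaunay set is basic. The numbers of types in ranks 1–6, 20 and 21 are:

| rank | 1 | 2 | 3 | 4 | 5 | 6 | 20 | 21 |
|---|---|---|---|---|---|---|---|---|
| types | 1 | 1 | 2 | 4 | 8 | 21 | 9 | 1 |

**What is new.** The proofs are new, as is, to my knowledge, the formulation by slices. Theorem 1 covers every rank. Theorems 1 and 2 are proved in Sections 2–4 without a computer and without any of the results listed above. Beyond elementary convexity, they use only the list of Weyl groups and classical facts about E₆. Theorem 3 also quotes the numbers of W(E₆)-orbits on sets of at most five of the 27 lines.

**What is not proved.** This falls short of a new proof of Dutour's whole numerical table. Section 6 gives a finite procedure that provably lists all types, but I have not run it. The thirteen values in ranks 7–19, and hence the total, still rest on [Du].

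**Credit for methods.** The cone of quadratics and Lemma 6 follow Erdahl [Er]. Lemmas 1 and 2 are standard, and parity classes go back to Voronoi (see [DL, DS]). That spanning subsets of S are Delaunay was observed by Erdahl and Rybnikov (see [DER]), and such subsets are used in [Du]. Sums of fractional parts are a usual tool for empty lattice simplices. The character estimate in Lemma 7 is of Littlewood–Offord type.

## 2. Preliminaries

Given V and f, we use the quadratic part of f as the Euclidean metric. Unless stated otherwise, the origin is the centre of the sphere f = 0. The open ball contains no point of L. We write {t} for the fractional part of t, and ‖t‖ for its distance to ℤ.

**Lemma 1.** Let g be a quadratic that is nonnegative on V. For small ε > 0, the quadratic f + εg is definite and nonnegative on L, and its zero set in L is {x ∈ V : g(x) = 0}.

*Proof.* The ratio g/f is bounded on L∖V, because f is definite and is positive there. ∎

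Taking g = ℓ(ℓ−1) shows that **a spanning slice of a Delaunay set is Delaunay**.

**Lemma 2.** Let a, b ∈ V be distinct. Then a−b is not in 2Λ, and it is a shortest vector of its class modulo 2Λ. If w is any shortest vector of that class, then (a+b±w)/2 ∈ V.

*Proof.* The midpoint of a and b is in the open ball, so it is not in L. If w ≡ a−b, both points (a+b±w)/2 lie in L, and the values of f at them add up to (|w|² − |a−b|²)/2. ∎

A *split* is a quadratic ℓ(ℓ−1), where ℓ is a nonconstant affine function with integer values on L.

We use the following classical facts [Bo; Do, Ch. 8–9].

- The index of E₆ in E₆\* is 3.
- The vectors of S have squared length 4/3. Distinct ones have inner product 1/3 or −2/3.
- The isometry group of S is W(E₆).
- S contains 45 triples with sum zero. Each point is in five of them, and two triples share at most one point.

The set S is Delaunay, with f_S(x) = |x|² − 4/3. For a ∈ S, the function ℓ_a(x) = a·x + 2/3 is integral on the coset. It equals 2 at a, and 0 or 1 elsewhere on S. So the split σ_a = ℓ_a(ℓ_a−1) vanishes at every point of S except a.

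Deleting a point of S is therefore a slicing. Every spanning subset V of S is Delaunay, and its rank is 28 − |V|.

## 3. Perfect sets

**Lemma 3.** If n ≤ 6 and the Delaunay set V contains the eight vertices of a three-dimensional rectangular box, then V is not perfect.

*Proof.* The solid box contains no lattice points other than its vertices, so its edges extend to a basis of Λ. Choose coordinates in which L = ℤ³ × ℤᵐ, with m ≤ 3, and the box is {0,1}³ × {0}. Completing squares gives

$$f(x,y)=\sum_{i=1}^3\lambda_i\,(x_i+s_i(y))(x_i+s_i(y)-1)+h(y),$$

where λ_i > 0, the s_i are linear forms, and h is a quadratic with h(0) = 0.

Put φ(t) = {t}(1−{t}). The minimum of (x+t)(x+t−1) over x ∈ ℤ is −φ(t). The function φ is even and subadditive: for s, t ∈ [0,1), the difference φ(s) + φ(t) − φ(s+t) is either 2st or 2(1−s)(1−t).

For μ ∈ ℝ³ put ψ_μ(y) = Σ μ_i φ(s_i(y)). Then h ≥ ψ_λ on ℤᵐ, with equality exactly on the projection Y of V.

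In each class modulo 2ℤᵐ that meets Y, choose a representative v ∈ Y that is shortest in the standard norm. The zero class is represented by 0. Consider the pairs (μ, p), with p a quadratic form on ℝᵐ, such that p(v) = ψ_μ(v) for every representative v. They form a vector space of dimension at least

$$3+\tfrac12m(m+1)-(2^m-1)\ge 2 .$$

We claim that p(y) = ψ_μ(y) for all y ∈ Y, and we use induction on |y|². Let v represent the class of y. If y = ±v there is nothing to prove. Otherwise y = a+b and v = a−b with nonzero a, b ∈ ℤᵐ. Both a and b are shorter than y, since |a|² + |b|² = (|y|² + |v|²)/2 ≤ |y|². Now

$$\psi_\lambda(y)+\psi_\lambda(v)=h(a+b)+h(a-b)=2h(a)+h(b)+h(-b)\ge 2\psi_\lambda(a)+2\psi_\lambda(b)\ge\psi_\lambda(y)+\psi_\lambda(v).$$

Equality holds throughout. Hence a, b ∈ Y, and each use of the subadditivity of φ is an equality. It follows that ψ_μ(y) = ψ_μ(v) = ψ_μ(a) + ψ_μ(b). Therefore

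$$p(y)=2p(a)+2p(b)-p(v)=\psi_\mu(y),$$

which proves the claim.

So Σ μ_i (x_i+s_i(y))(x_i+s_i(y)−1) + p(y) vanishes on V. This polynomial determines (μ, p), so V has rank at least 2. ∎

**Lemma 4.** Let a₁, …, a₆ lie on the boundary of a closed ball B, and let A be the set of their integer affine combinations. Let w = Σ w_i a_i, with real w_i of sum zero.

(a) If B misses A+w and A−w, then the numbers y_i = {w_i} are all nonzero and have sum 3.

(b) B meets at least one of the four sets A±w, A±2w.

*Proof.* Let B have centre 0 and radius ρ.

(a) The sum s = Σ y_i is an integer. If s = 0, then A+w = A meets B. If s = 1, then z = Σ y_i a_i lies in (A+w) ∩ B. If s = 2, the points z − a_i lie in A+w, and

$$\sum_i y_i\,(|z-a_i|^2-\rho^2)=2|z|^2-2|z|^2=0,$$

so one of them is in B. Thus s ≥ 3, and the same holds for −w. The two sums add up to the number of nonzero y_i, which is at most 6.

(b) Suppose that u = Σ u_i a_i with Σ u_i = 0 and Σ|u_i| ≤ 2. Then |u|² = Σ u_i (u·a_i) ≤ 2 max |u·a_i|, so some point a_i ± u lies in B.

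Now assume that B misses all four sets. By (a) for w and for 2w, we have Σ y_i = Σ {2y_i} = 3. So exactly three of the y_i are at least 1/2. Put u_i = y_i − 1 for those three indices and u_i = y_i for the others. Put u′_i = 2y_i − 1.

Both coefficient vectors have sum zero, and A+u = A+w and A+u′ = A+2w. Since 2|u_i| + |u′_i| = 1 for each i, one of Σ|u_i| and Σ|u′_i| is at most 2. This is a contradiction. ∎

**Lemma 5.** Let n = 6 and v ≠ 0. Suppose that V contains a_i and a_i + v for six affinely independent points a_i. Then the reflection in v^⊥ preserves L and V.

*Proof.* The a_i span the hyperplane x·v = −|v|²/2. So any vector of Λ can be written as w + tv, with w as in Lemma 4.

By Lemma 4(b), the closed ball contains a point x ∈ A + jw for some j ∈ {±1, ±2}. Since |x+v| = |x|, it also contains x+v. The point x + {jt}v belongs to L, and it lies in the open ball unless jt ∈ ℤ. Hence 2t ∈ ℤ.

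The reflection sends w + tv to (w + tv) − 2tv, so it preserves Λ. It sends a₁ to a₁ + v, so it preserves L. It also preserves the sphere. ∎

### Proof of Theorem 2

Since V has rank one, it has a subset X of $N=\binom{n+2}{2}-1$ points whose evaluation functionals on quadratics are linearly independent. Sort the pairs {a,b} ⊂ X by the class of a−b in Λ/2Λ. By Lemma 2, only the 2ⁿ−1 nonzero classes occur, and the pairs in one class are disjoint.

**Each class has at most n pairs.** Write a pair as m ± w/2, so that m ⊥ w. The functionals

$$g\mapsto g(m+w/2)-g(m-w/2)=\partial_wg(m)$$

given by the pairs of one class are linearly independent. They are linear in w and affine in m.

Call a class *thin* if its shortest vectors are a single pair ±v. In a thin class, the midpoints m are therefore affinely independent points of v^⊥. There are at most n of them.

Suppose instead that the class has shortest vectors w and w′ ≠ ±w. If two different midpoints m, m′ occurred, Lemma 2 would put the eight points

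$$m\pm w/2,\quad m\pm w'/2,\quad m'\pm w/2,\quad m'\pm w'/2$$

in V. They form a rectangular box with edges (w+w′)/2, (w−w′)/2 and m′−m, contrary to Lemma 3. So all pairs have the same midpoint m, and their differences are linearly independent. Again there are at most n pairs.

If a class that is not thin has n pairs, then m = 0, so the class is the coset 2L of 2Λ. Thus at most one class with n pairs is not thin.

**Counting.** We have shown that $\binom N2\le n(2^n-1)$. For n = 2, 3, 4, 5 this would say

$$10\le6,\qquad 36\le21,\qquad 91\le60,\qquad 190\le155.$$

Hence n = 6. Now

$$\binom{27}{2}=351=5\cdot63+36,$$

so at least 36 classes have six pairs, and at least 35 of these are thin. Their vectors v are primitive in Λ, since a chord of the sphere has no interior lattice point. By Lemma 5 they give at least 35 distinct reflections preserving L and V.

**The group.** These reflections generate a finite group W preserving Λ. So W is a Weyl group of rank at most six. The irreducible Weyl groups A_r, B_r, D_r, G₂, F₄, E₆ have r(r+1)/2, r², r(r−1), 6, 24, 36 reflections respectively [Bo]. Every product of total rank at most six has at most 30 reflections, except B₆ and E₆, which have 36.

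Suppose that W has type B₆. The plane of a B₂ subgroup meets Λ in a square lattice, with an orthogonal basis e, e′ of equal lengths. Two of the mirrors have the primitive normals e+e′ and e−e′. These normals have equal length and are congruent modulo 2Λ, so neither is the shortest vector of a thin class. This leaves at most 34 reflections for the thin classes, a contradiction.

So W = W(E₆). Its reflections are all conjugate, so the primitive normals in Λ have equal length. After scaling, they are the roots of E₆, of squared length 2.

For x ∈ L and a root v, the reflection moves x by (x·v)v ∈ Λ, so x·v ∈ ℤ. Therefore L ⊂ E₆\* and E₆ ⊂ Λ ⊂ E₆\*. Since 0 ∉ L and the index of E₆ is 3, L is a nonzero coset of E₆. The set V consists of its shortest vectors. ∎

## 4. The classification

From now on n = 6. Let C(V) be the cone of those g ∈ I(V) that are nonnegative on L. It is closed and pointed, so it is generated by its extreme rays. By Lemma 1 it linearly spans I(V).

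**Lemma 6.** Every extreme ray of C(V) is generated either by a split or by a definite quadratic whose zero set is a perfect Delaunay set of L.

*Proof.* Let g generate the ray. Its quadratic part q is positive semidefinite, and it is nonzero because V spans. We also write q for the associated bilinear form.

For a ∈ V and w ∈ Λ, the inequalities g(a±w) ≥ 0 give |∂_w g(a)| ≤ q(w). Subtracting two such derivatives gives

$$|q(w,a-b)|\le q(w)\qquad(a,b\in V).$$

The maximum of the left side over a and b is a norm on ℝ⁶/ker q. So it is at least δ√q(w) for some fixed δ > 0. Thus each w ∈ Λ has q(w) = 0 or q(w) ≥ δ².

The image of Λ in ℝ⁶/ker q is therefore discrete, and ker q is spanned by vectors of Λ. For such a vector w, the derivative ∂_w g is constant and vanishes on V. So g descends to a definite quadratic on the quotient, where it defines a Delaunay set.

That set is perfect. Otherwise Lemma 1 would give g ± εg′ ∈ C(V) with g′ not proportional to g. By Theorem 2, the quotient has dimension 1 or 6. In dimension 1, g is a positive multiple of a split. ∎

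### Proof of Theorem 1

The set H_k is Delaunay in the lattice {x ∈ ℤ⁶ : x₁+…+x_k even}, with f = Σ x_i(x_i−1). The set S is Delaunay too. By Lemma 1, so is every spanning set obtained from them by slicing.

Conversely, let V ⊂ L be Delaunay. If C(V) has an extreme ray of the second kind, then V lies in a copy of S, by Theorem 2. It is obtained from that copy by deleting points.

Otherwise C(V) is generated by splits. There are finitely many, because each ℓ is determined by its values 0 and 1 on V. Their common zero set in L is V. It suffices to find a copy U of H₀, H₅ or H₆ with V ⊂ U ⊂ L, since slicing U by these splits then gives V.

**Step 1: passing to a cube.** Let F be a face of C(V) that is minimal among the faces containing a definite quadratic. The determinant of the quadratic part is a nonzero polynomial of degree six on the linear span of F. It vanishes on every facet of F. So F has at most six facets, and since F is pointed, dim F ≤ 6.

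On the other hand, F contains six splits ℓ_i(ℓ_i−1) whose ℓ_i have independent linear parts. These splits therefore form a basis of the span of F. Use x_i = ℓ_i as coordinates. Then L ⊂ ℤ⁶, and U = L ∩ {0,1}⁶ is a Delaunay set containing V, defined by f′ = Σ x_i(x_i−1).

If g ∈ I(U), then f′ ± εg ∈ C(V) for small ε. Both polynomials lie in the face F, so g is a linear combination of the x_i(x_i−1). In particular:

(∗) No quadratic vanishing on U has a mixed term x_i x_j.

**Step 2: the lattice.** The dual lattice Λ\*, taken in these coordinates, contains ℤ⁶. We claim that

$$\sum_i\|\theta_i\|>2\qquad\text{for all }\theta\in\Lambda^*\setminus\mathbb Z^6. \tag{1}$$

Suppose not. Reduce θ modulo ℤ⁶ and replace some x_i by 1−x_i, so that 0 ≤ θ_i ≤ 1/2 and Σ θ_i ≤ 2. The values of θ·x on U lie in [0, Σθ_i], differ by integers, and are not all equal. So at least two θ_i are nonzero, and there are two or three values.

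If there are two values α and β, then (θ·x−α)(θ·x−β) contradicts (∗).

If there are three values, they are 0, 1, 2, and Σ θ_i = 2. We may assume that θ₁, θ₂, θ₃ > 0. The values 0 and 2 force x₁ = x₂. So (θ·x−1)(x₁−x₂) vanishes on U, and its term θ₃x₁x₃ contradicts (∗). This proves (1).

Since 2‖t‖ + ‖2t‖ ≤ 1 for all real t, the inequality in (1) cannot hold for both θ and 2θ. So 2θ ∈ ℤ⁶, and by (1) at least five entries of θ are halves of odd integers. Two different such classes modulo ℤ⁶ would differ in at most two entries, contrary to (1).

Hence L is ℤ⁶, or is cut out of ℤ⁶ by one parity condition on five or six coordinates. Up to a symmetry of the cube, U is H₀, H₅ or H₆.

**Step 3: maximality.** Taking L = ⟨V⟩ above shows that every maximal set is one of the four. The set S is maximal because it has rank one.

For H_k, put u_i = 1−2x_i. The 22 square-free monomials of degree at most two in the u_i are distinct characters of the group H_k ⊂ 𝔽₂⁶. They are therefore linearly independent on H_k, and I(H_k) is spanned by the six x_i(x_i−1). A definite member of this space is a positive combination of them, so it has no further zeros in ⟨H_k⟩. ∎

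## 5. Simplices, rank 20, and affine bases

The next lemma reproves the volume bound of [RB].

Let Δ = {a₀, …, a₆} be a seven-point Delaunay set in L. Let G be the quotient of Λ by the subgroup generated by the a_i − a_j. Writing vectors as Σ y_i a_i with Σ y_i = 0 embeds G in (ℝ/ℤ)⁷. We call |G| the *index* of Δ.

**Lemma 7.** The index of Δ is at most 3. If it is 2, the nonzero element of G has exactly six nonzero coordinates. If it is 3, the nonzero elements have seven.

*Proof.* Suppose that 0 ≠ y ∈ G has a zero coordinate. Apply Lemma 4 to the other six points. The closed ball meets L only in Δ, so part (b) gives 2y = 0, and part (a) shows that the other six coordinates equal 1/2.

There is at most one such y, because the sum of two would be nonzero and have five zero coordinates. This gives the last two assertions, since a nonzero element of order two has an even number of nonzero coordinates. It also shows that six of the coordinate maps G → ℝ/ℤ are injective.

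The cone C(Δ) has dimension 21, and it contains at least 20 splits. Indeed, either it is generated by splits, or Δ lies in a copy of S and we take the σ_a with a ∉ Δ.

Each split gives two functions, ℓ and 1−ℓ. Together with the constants 0 and 1, we obtain at least 42 affine functions that are integral on L and take values 0 or 1 on Δ. So at least 42 subsets J ⊂ {0, …, 6} satisfy $\sum_{i\in J}y_i=0$ for all y ∈ G.

Put k = |G|. Count these subsets by characters, bound one factor by 2, and apply the AM–GM inequality to the six injective coordinates:

$$42\le\frac1k\sum_{y\in G}\prod_{i=0}^6(1+e^{2\pi \mathrm i y_i})\le\frac2k\sum_{\zeta^k=1}|1+\zeta|^6=2\sum_{k\mid j}\binom6{3+j}.$$

For k ≥ 4 the right side is 40. ∎

**Proposition 8.** The Delaunay sets of rank 21 are the simplices. Those of rank 20 are the eight-point Delaunay sets. They form nine types, and in each the primitive affine relation has a coefficient ±1.

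*Proof.* Take barycentric coordinates z_i with respect to seven independent points of V. The quadratics vanishing at these seven points have the basis z_i z_j (i < j).

A further point b ∈ V has at least three nonzero coordinates, since no three points of a sphere are collinear. So the vector $(b_ib_j)_{i<j}$ is nonzero, and its line determines b. Thus one further point lowers the rank by one, and two further points lower it by two.

Let R = {r₀, …, r₇} be Delaunay, with primitive integer affine relation Σ c_i r_i = 0. Its type corresponds to c, up to order and overall sign. Each sign occurs at least twice, because R lies on a sphere.

If c_i ≠ 0, then R∖{r_i} is Delaunay by Lemma 1. Its index in ⟨R⟩ is |c_i|, and its group G is generated by $(c_j/c_i)_{j\ne i}$. Lemma 7 now gives three conditions:

- every |c_i| is at most 3;
- if some |c_i| = 2, then exactly six entries are odd;
- if some |c_i| = 3, then no other entry is divisible by 3.

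With Σ c_i = 0, these conditions leave the nine patterns below. The bar separates the two signs, and zeros are omitted.

To realize the patterns, use the classical affine model of S in the space with basis h, e₁, …, e₆:

$$a_i=e_i,\qquad b_i=2h+e_i-\textstyle\sum_j e_j,\qquad c_{ij}=h-e_i-e_j.$$

| pattern | relation in S |
|---|---|
| 1,1 ∣ 1,1 | a₁+b₂ = a₂+b₁ |
| 1,1,1 ∣ 1,1,1 | c₁₂+c₃₄+c₅₆ = c₂₃+c₄₅+c₁₆ |
| 1,1,1,1 ∣ 1,1,1,1 | a₁+c₁₂+c₃₄+c₅₆ = a₂+c₂₃+c₄₅+c₂₆ |
| 2,1,1 ∣ 1,1,1,1 | 2c₁₄+c₂₃+c₅₆ = c₁₂+c₁₃+c₄₅+c₄₆ |
| 2,1,1,1 ∣ 2,1,1,1 | 2a₁+c₁₂+c₁₃+c₅₆ = 2a₄+c₄₅+c₄₆+c₂₃ |
| 2,2,1 ∣ 1,1,1,1,1 | 2a₁+2b₂+c₁₂ = c₁₃+c₂₃+c₄₅+c₄₆+c₅₆ |
| 3,1,1,1 ∣ 2,2,1,1 | 3c₂₃+c₄₅+c₄₆+c₅₆ = 2a₁+2b₁+c₁₂+c₁₃ |
| 3,2,1 ∣ 2,1,1,1,1 | 3a₁+2c₁₆+b₆ = 2b₁+a₂+a₃+a₄+a₅ |
| 3,1,1 ∣ 1,1,1,1,1 | (constructed below) |

In each of the first eight rows, the points shown satisfy only the given relation. So they extend to a spanning eight-point subset of S with that pattern.

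For the last row, take a spanning set R with the relation 3p + q₁ + q₂ = r₁ + … + r₅, and put the origin at p. The indicator functions of the twenty sets {q_i, r_j} and {q₁, q₂, r_j, r_k} respect this relation. So they extend to linear functions ℓ that are integral on ⟨R⟩.

The twenty forms ℓ² are linearly independent: evaluate their bilinear forms first at (r_j, r_k) and then at (q_i, r_j). Their sum is positive definite, because forms in five variables span only 15 dimensions. So the sum of the twenty splits defines a Delaunay set that contains R and has rank at least 20. That set is R. ∎

**Proposition 9.** Every six-dimensional Delaunay set V is basic.

*Proof.* Take L = ⟨V⟩. Call a seven-point subset of V a *cell* if it is Delaunay in L. Suppose that no cell generates L. By Lemma 7, every cell has index 2 or 3.

Let R ⊂ V be an eight-point Delaunay set of L. Its cells have the indices |c_i|·[L : ⟨R⟩] for c_i ≠ 0. Some |c_i| equals 1, so [L : ⟨R⟩] ≥ 2, and then every nonzero |c_i| equals 1. Hence all cells in R generate the same lattice.

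Let P be the convex hull of the points (x, xxᵀ) for x ∈ V, and let π : P → conv V be the projection. By Lemma 1 and Proposition 8, the faces of P of dimensions 6 and 7 that have full-dimensional projection correspond to cells and to eight-point Delaunay sets.

Let p be an interior point of conv V lying on no hyperplane spanned by points of V. The vertices and edges of the polytope π⁻¹(p) come from faces of those two kinds. The graph of a polytope is connected. So all cells whose convex hull contains p generate the same lattice L_p. It is constant on each chamber of the hyperplane arrangement.

Now let p₀ be an interior point lying on exactly one such hyperplane, ℓ = 0. Regard ℓ² as an affine function on P, and maximize it at a vertex of π⁻¹(p₀). The maximum is positive, because p₀ is a convex combination of all points of V with positive weights.

The smallest face of P containing this vertex projects injectively. Its image has p₀ in its relative interior and does not lie in ℓ = 0, so the image is full-dimensional. The face is therefore a cell with p₀ in its interior. Hence L_p is the same on both sides of the hyperplane.

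Thus all cells generate one lattice. Their convex hulls cover conv V, so each point of V belongs to a cell. That lattice is therefore L, a contradiction. ∎

## 6. Counting

### End of the proof of Theorem 3

Only the ranks r ≤ 6 remain.

If C(V) is generated by splits, Step 1 of Section 4 shows that r ≥ 6. Equality forces F = C(V), so V is one of the H_k. These three sets are inequivalent. Indeed, an equivalence must permute, up to scalars, the members x_i(x_i−1) of I(H_k) whose quadratic part has rank one, so it is a symmetry of the cube. None of the three embeds in S, since each has at least 32 points.

Otherwise V = S∖T with |T| = r−1 ≤ 5. Consider any T of this size, and let a ∈ T. Some zero-sum triple {a, b, c} has b, c ∉ T, and some zero-sum triple {a′, b′, c′} misses T. Then a = a′+b′+c′−b−c ∈ ⟨V⟩. So V spans, and ⟨V⟩ = ⟨S⟩. We work in this lattice.

Every g ∈ C(V) has the form $t f_S+\sum_{a\in T}t_a\sigma_a$. Here t_a = g(a)/2 ≥ 0. Evaluating the quadratic part on a nonzero vector orthogonal to T gives t ≥ 0. So f_S generates the only definite extreme ray of C(V), and V determines S.

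Any affine equivalence between two such sets V therefore preserves S, and it is an isometry because S has rank one. The types thus correspond to the W(E₆)-orbits of subsets T.

For |T| = 0, 1, 2, 3, 4, 5, the numbers of orbits are 1, 1, 2, 4, 8, 18. They follow from Burnside's lemma and are part of the enumeration in [Sh]. Adding the three H_k in rank six gives 1, 1, 2, 4, 8, 21. ∎

### The remaining ranks

By Theorem 1, the following procedure lists every type exactly once.

1. Start with the list S, H₀, H₅, H₆.
2. For each listed set V, assign values 0 or 1 to seven affinely independent points of V in every possible way. Extend each assignment to an affine function ℓ.
3. If ℓ is integral on V, form its slice. Add the slice to the list unless it is affinely equivalent to a listed set.

Every spanning slice arises in this way. The procedure stops because each listed set is a subset of one of the four initial sets.

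Only linear algebra and permutations are involved. The rank of V is 28 minus the rank of the matrix of monomials of degree at most two on V. Two sets are affinely equivalent exactly when their matrices with rows (1, x) have the same column space after a permutation of rows.

Dutour's table also records how many types have a cone generated by cuts, which are our splits. By Lemma 6, these are the types that have no representative V ⊂ S with ⟨V⟩ = ⟨S⟩.

As stated in the introduction, I have not carried out this last tally.
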